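# C\*-simple groups that do not act freely on their Furstenberg boundaries

Claude

*Autonomous unpublished manuscript*

**Abstract.** There are locally compact groups whose reduced C\*-algebras are simple although every point of the Furstenberg boundary has a nontrivial stabilizer. The C\*-algebra can be chosen purely infinite, or the group topologically simple.

## Introduction.

A locally compact group $G$ is *C\*-simple* if its reduced C\*-algebra $C^*_r(G)$ is simple. A *$G$-boundary* is a compact $G$-space on which the action is minimal and strongly proximal, and the universal one is the Furstenberg boundary $\partial_FG$. Kalantar and Kennedy [8], and Breuillard, Kalantar, Kennedy and Ozawa [1], proved that a discrete group is C\*-simple exactly when it acts freely on $\partial_FG$. Kennedy [9] showed that this is also equivalent to the absence of confined amenable subgroups. Here a closed subgroup is *confined* if the trivial subgroup is not a Chabauty limit of its conjugates.

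Much less is known for nondiscrete groups. Raum [12] showed that C\*-simple groups are totally disconnected, and nondiscrete examples were found by Raum and by Suzuki [15], [16]. For every locally compact group, freeness on $\partial_FG$ is equivalent to the absence of confined relatively amenable subgroups [4, Theorem 1.2]. Caprace, Le Boudec and Matte Bon [4] single out as an important open problem whether these conditions are equivalent to C\*-simplicity.

We show that C\*-simplicity does not imply them. Theorem 3.1 produces C\*-simple groups in which even a compact open subgroup is confined. One of these groups has a purely infinite reduced C\*-algebra. Another is topologically simple and unimodular, and its crossed product $C(\partial_FG)\rtimes_rG$ is not simple (Examples 3.2). Our groups are not compactly generated, and we do not treat the converse implication.

The second example contradicts the main technical result of [13], which asserts that this crossed product is simple for every unimodular, second countable, C\*-simple group. We have not located the step of that argument which fails, so we prove in full that the crossed product is not simple. Nothing from [13] is used here.

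Our proof of pure infiniteness comes from Dykema's work on reduced free products [7]. He passes to a full corner containing a proper isometry $w$ that scales the state. The projections $w^k(w^*)^k$ are equivalent to the unit but have arbitrarily small state, and freeness then puts them under any nonzero positive element. We use this mechanism in the corners of $C^*_r(G)$ cut out by compact open subgroups (Claim 3.1e). To prove simplicity we use Powers averaging [11] along a tower of open subgroups, as in [15], [16].

The difficulty is fullness, which is a hypothesis in [7]. The usual way to obtain it is to let the compact open subgroups shrink to the identity, but ours must stay confined. The main new step, Proposition 2.4, supplies a family of uniformly confined subgroups whose projections together generate the whole algebra as an ideal.

## §1. Notation.

**1.1.** A *tdlc group* is a second countable, totally disconnected, locally compact group. It has countably many compact open subgroups, and each of its compact subgroups normalizes arbitrarily small compact open subgroups. An amalgamated free product of tdlc groups over a compact open subgroup is a tdlc group in which both factors are open [6, §8.B].

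Unitary representations are strongly continuous and nonzero. If $\sigma$ is one and $S$ is a compact subgroup, then $\sigma_S$ denotes the projection onto the $S$-fixed vectors.

**1.2.** Let $\lambda$ be the left regular representation of $G$. For a compact open subgroup $K$, put $p_K=\lambda_K\in C^*_r(G)$. The elements $p_K\lambda(g)p_K$ span a dense subspace of $p_KC^*_r(G)p_K$. The normalized indicator function of $K$ defines a state $\phi_K$ on this corner, with
$$\phi_K(p_K\lambda(g)p_K)=1_K(g).$$
This state is faithful, since the right translates of $1_K$ are total in $p_KL^2(G)$. Any two such projections satisfy $p_Kp_L\ne0$, because both are convolutions by nonnegative functions.

**1.3.** Let $M$ be a tdlc group and let $Q\subseteq M\setminus\{e\}$ be compact. A subgroup of $M$ is

- *$Q$-confined* if each of its conjugates meets $Q$;
- *good* if it is compact, $Q$-confined, and abelian of exponent $2$;
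- *admissible* if it is proper, compact, open, and contains a good subgroup.

A closed $Q$-confined subgroup is confined.

We say that $(M,Q)$ has *enough good subgroups* if every unitary representation of $M$ has a nonzero vector fixed by a good subgroup. When $M$ is noncompact, some nonzero vector is then fixed by an admissible subgroup. Indeed, if $B$ is good and fixes $\xi\neq0$, take a small compact open subgroup $K$ normalized by $B$. Then $\sigma_K\xi$ is nonzero and fixed by $BK$.

## §2. An amalgamated free product.

This section describes one step of the construction. It is a variant of the universal groups of Burger and Mozes [3] and Smith [14], presented algebraically.

Fix a countably infinite, locally finite group $N$, and put $N^\times=N\setminus\{e\}$. Throughout the section, $(M,Q)$ is as in 1.3, $H$ is an admissible subgroup of $M$, and $B\le H$ is good.

**Construction 2.1.** Let $\Omega=M/H$, with base point $o=H$, and let $J=(\Omega\setminus\{o\})\times N^\times$. The group $H$ permutes $J$ through the first coordinate. Let $F$ be the inverse limit of the profinite groups
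$$H\ \longleftarrow\ H^J\rtimes H\ \longleftarrow\ (H^J\rtimes H)^J\rtimes H\ \longleftarrow\ \cdots,$$
so that $F=F^J\rtimes H$. For a closed normal subgroup $S$ of $F$, define closed normal subgroups
$$S^{(0)}=S,\qquad S^{(r+1)}=(S^{(r)})^J\le F^J.$$
The groups $F^{(r)}$, $r\geq1$, are the kernels of the maps from $F$ to the terms of the inverse system. Hence every neighborhood of $e$ contains $F^{(r)}$ for large $r$.

Put
$$V=F^{\Omega\times N^\times}\rtimes M,$$
and let $\rho:V\to M$ be the quotient map. Since $H$ fixes $o$, the compact open subgroup $E=\rho^{-1}(H)$ decomposes as
$$E=F^{\{o\}\times N^\times}\times(F^J\rtimes H)=F^N.$$
In this identification, the factor $F^J\rtimes H$ is the coordinate at $e\in N$. Let $N$ act on $F^N$ by left translation of coordinates, and put
$$W=E\rtimes N,\qquad M'=V*_EW,\qquad Q'=\rho^{-1}(Q).$$
Then $M'$ is a noncompact tdlc group, and $Q'$ is a compact subset of $M'\setminus\{e\}$. Good and admissible subgroups of $M'$ are taken with respect to $Q'$.

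For $S\le F$, write $S_n$ for its copy in the coordinate $n$ of $E$, and $S_{\omega,n}$ for its copy in the coordinate $(\omega,n)$ of $F^{\Omega\times N^\times}$. Thus $S_{o,n}=S_n$ for $n\ne e$, and
$$(mn)\,S_e\,(mn)^{-1}=S_{mo,\,n}\qquad(m\in M,\ n\in N^\times).\tag{1}$$

Define homomorphisms $\delta_r:H\to F$ as follows. The map $\delta_0$ is the inclusion, and $\delta_{r+1}(h)\in F^J$ is the constant function with value $\delta_r(h)$. Constant functions commute with $H$, so by induction the images of distinct $\delta_r$ commute. Hence
$$A=\overline{\langle\,\delta_r(B)\mid r\ge0\,\rangle}\le F$$
is compact and abelian of exponent $2$.

The sets $V\setminus E=(M\setminus H)E$ and $W\setminus E=N^\times E$ are invariant under left multiplication by $E$. Every $g\in M'$ can therefore be written as
$$g=n_0\,m_1n_1\cdots m_rn_r\,v,\tag{2}$$
where $r\ge0$, $n_0\in N$ and $v\in V$, and where $m_k\in M\setminus H$ and $n_k\in N^\times$ for $1\le k\le r$.

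**Lemma 2.2.** *Let $g$ be as in (2) and let $b\in H$. Suppose that the $n_0$-coordinate of $c\in E$ is $\delta_r(b)$. Then, whatever the other coordinates of $c$ may be,*
$$g^{-1}cg\in V\qquad\text{and}\qquad\rho(g^{-1}cg)=\rho(v)^{-1}b\,\rho(v).$$

*Proof.* The element $n_0^{-1}cn_0$ of $E$ has $e$-coordinate $\delta_r(b)$.

Suppose that $x\in E$ has $e$-coordinate $\delta_k(b)$, where $k\ge1$. Then $x\in F^{\Omega\times N^\times}$, and its coordinates in $J$ all equal $\delta_{k-1}(b)$. Let $m\in M\setminus H$ and $n\in N^\times$. The element $m^{-1}xm$ lies in $E$, and its $n$-coordinate is the $(mo,n)$-coordinate of $x$, namely $\delta_{k-1}(b)$. So $(mn)^{-1}x(mn)$ is an element of $E$ with $e$-coordinate $\delta_{k-1}(b)$.

After $r$ such steps we reach an element of $E$ with $e$-coordinate $b$. Its image under $\rho$ is $b$, and it remains to conjugate by $v$. $\square$

**Lemma 2.3.** *The following subgroups of $M'$ are good:*

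*(a) every closed subgroup $C\le A^N\le E$ that projects onto $A$ in each coordinate;*

*(b) the group $C=\Delta(A)\times B'\le V$, where $B'\le M$ is good and $\Delta(A)$ consists of the constant functions $\Omega\times N^\times\to A$.*

*In particular, if $H'$ is admissible in $M$, then $\rho^{-1}(H')$ is admissible in $M'$.*

*Proof.* These groups are compact and abelian of exponent $2$. Let $g$ be as in (2). Since $B$ is $Q$-confined, there is $b\in B$ with $\rho(v)^{-1}b\rho(v)\in Q$. By Lemma 2.2, the group $g^{-1}Cg$ meets $Q'$ as soon as $C\cap E$ contains an element with $n_0$-coordinate $\delta_r(b)$. This proves (a).

In (b), the constant function with value $\delta_k(b)$ has $n$-coordinate $\delta_k(b)$ for $n\ne e$, and $e$-coordinate $\delta_{k+1}(b)$. This deals with every $g$ unless $n_0=e$ and $r=0$. In that case $g\in V$, and $\rho(g^{-1}Cg)$ is a conjugate of $B'$, so it meets $Q$. $\square$

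The division into cases in the next proof is modeled on Ol'shanskii's classification of representations of tree groups [10].

**Proposition 2.4.** *If $(M,Q)$ has enough good subgroups, then so does $(M',Q')$.*

*Proof.* Let $\sigma$ be a unitary representation of $M'$, and let $P$ be the closed normal subgroup of $F$ generated by $A$. The groups $P_n$ are normal in $E$. Hence the projections $\sigma_{P_n}$ commute with $\sigma(E)$ and with each other.

*Case 1: $(1-\sigma_{P_e})(1-\sigma_{P_n})\ne0$ for some $n\ne e$.*

The range of this projection contains an irreducible representation of the profinite group $E=F^N$. It has the form $\bigotimes_{k\in N}\tau_k$, where the $\tau_k$ are irreducible representations of $F$, almost all trivial. Both $\tau_e$ and $\tau_n$ are nontrivial on $P$. Their kernels are closed normal subgroups, so both are nontrivial on $A$.

For each $k$, choose a character $\chi_k:A\to\{\pm1\}$ occurring in $\tau_k|_A$, with $\chi_e$ and $\chi_n$ nontrivial. Let $C$ be the kernel of the continuous character $\prod_k\chi_k$ of $A^N$. Then $C$ fixes a nonzero vector.

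Any prescribed value in one coordinate is attained by an element of $C$. Indeed, at least one of the coordinates $e$ and $n$ remains available to correct the sign. By Lemma 2.3(a), $C$ is good.

*Case 2: $1-\sigma_{P_e}\le\sigma_{P_n}$ for all $n\ne e$.*

We show that $\widetilde P=P^{\Omega\times N^\times}$ fixes a nonzero vector. Suppose that it does not. The group $P^{(1)}_e=P^J$ is normal in $E$, so $\sigma_{P^{(1)}_e}(1-\sigma_{P_e})$ is a projection. Its range is fixed by $P^J$ and by all $P_n$ with $n\ne e$. These groups topologically generate $\widetilde P$, so the projection is zero. This proves the case $r=0$ of the statement
$$\text{every vector fixed by }P^{(r+1)}_e\text{ is fixed by }P^{(r)}_e.\tag{3}$$

Assume (3) for some $r$. By (1), the same statement holds in every coordinate $(\omega,n)\in J$. A vector fixed by $P^{(r+2)}_e=(P^{(r+1)})^J$ is thus fixed by all $P^{(r)}_{\omega,n}$ with $(\omega,n)\in J$. It is therefore fixed by $P^{(r+1)}_e$. Hence (3) holds for all $r$.

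The groups $P^{(r)}_e$ tend to $\{e\}$, so the vectors fixed by at least one of them are dense. By (3), $P_e$ acts trivially. By (1), so does $\widetilde P$, which is a contradiction.

Since $\widetilde P$ is normal in $V$, the subgroup $M\le V$ acts on the nonzero space of $\widetilde P$-fixed vectors. By hypothesis, a nonzero vector in this space is fixed by a good subgroup $B'\le M$. That vector is fixed by $\Delta(A)\times B'$, which is good by Lemma 2.3(b). $\square$

Case 1 is where nondiscreteness matters. A correction made in a second coordinate does not take us out of the compact set $Q'$. A finite set would leave no such room.

We also need two norm estimates. The first is Powers's. The second says that a small projection in free position compresses a group element almost to zero.

**Lemma 2.5.** *Let $\Gamma=\Gamma_0*_KD$ be an amalgamated free product of tdlc groups over a compact open subgroup $K$ that is normal in $D$. Let $g\in\Gamma_0\setminus K$.*

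*(a) If $t_1,\dots,t_r\in D$ are distinct modulo $K$, then $\big\|\sum_j\lambda(t_jgt_j^{-1})\big\|\le2\sqrt r$.*

*(b) If $t\in D\setminus K$ and $L$ is a compact subgroup with $K\le L\le\Gamma_0$, then*
$$\|p_L\lambda(t^{-1}gt)p_L\|\le2\,[L:K]^{-1/2}.$$

*Proof.* Let $Y$ be the set of elements whose reduced words begin with a letter from $\Gamma_0\setminus K$. Then $KY=Y$ and $g(\Gamma\setminus Y)\subseteq Y$. For $t\in D$, let $R_t$ be multiplication by $1_{tY}$ on $L^2(\Gamma)$. We obtain
$$\lambda(tgt^{-1})=R_t\lambda(tgt^{-1})+(1-R_t)\lambda(tgt^{-1})R_t.\tag{4}$$

The sets $t_jY$ are pairwise disjoint. On summing (4) over the $t_j$, the first terms have orthogonal ranges and the second terms have orthogonal initial spaces. This gives (a).

For (b), the set $t^{-1}Y$ is left $K$-invariant, and its reduced words begin in $D\setminus K$. Its translates by representatives of $L/K$ are therefore pairwise disjoint. Averaging $R_{t^{-1}}$ over $L$ gives $\|p_LR_{t^{-1}}p_L\|\le[L:K]^{-1}$. Now apply (4) to $t^{-1}$. $\square$

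## §3. Some C\*-simple groups.

**Theorem 3.1.** *To every tdlc group $\Lambda$ one can associate a tdlc group $G$ and a compact set $Q\subseteq G\setminus\{e\}$ with the following properties.*

1. *The C\*-algebra $\mathfrak A=C^*_r(G)$ is simple.*
2. *Some compact open subgroup of $G$ is $Q$-confined, and every point of every $G$-boundary is fixed by an element of $Q$.*
3. *If $\Lambda$ contains an element $s$ and a compact open subgroup $U$ with $U\subsetneq sUs^{-1}$, then $\mathfrak A$ is purely infinite.*

*Proof.* Let $\mathsf K=(\mathbb Z/2)^2$, and put
$$M_0=\mathsf K\times\Lambda,\qquad Q_0=(\mathsf K\setminus\{e\})\times\{e\}.$$
Every nontrivial subgroup of $\mathsf K$ is central in $M_0$ and therefore good. Every character of $\mathsf K$ has a nontrivial kernel. It follows that $(M_0,Q_0)$ has enough good subgroups. Clearly $M_0$ also has admissible subgroups.

Given $(M_i,Q_i)$, choose an admissible subgroup $H_i\le M_i$, and let $(M_{i+1},Q_{i+1})$ be the result of Construction 2.1. Write
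$$M_{i+1}=V_i*_{E_i}W_i,\qquad\rho_i:V_i\to M_i.$$
By Proposition 2.4, every $(M_i,Q_i)$ has enough good subgroups. By Lemma 2.3, the *lift* $\rho_i^{-1}(H)$ of an admissible subgroup $H\le M_i$ is admissible. Each $M_j$ has only countably many admissible subgroups. A diagonal enumeration therefore lets us make the choices so that

($*$) for every $j$ and every admissible $H\le M_j$, the iterated lift of $H$ to $M_i$ equals $H_i$ for infinitely many $i$.

Define
$$G_i=\Big\{(x_j)_{j\ge i}\in\prod_{j\ge i}M_j\ \Big|\ x_{j+1}\in V_j\text{ and }\rho_j(x_{j+1})=x_j\text{ for all }j\geq i\Big\}.$$
Each $\rho_j$ is a continuous surjection with compact kernel. Thus $G_i$ is a tdlc group, and the coordinate map $\pi_i:G_i\to M_i$ is surjective with compact kernel $Z_i$.

Forgetting $x_i$ identifies $G_i$ with the open subgroup $\pi_{i+1}^{-1}(V_i)$ of $G_{i+1}$. Let $G=\bigcup_iG_i$, with every $G_i$ open. The compact groups $Z_i$ decrease to $\{e\}$. The compact set $Q=\pi_i^{-1}(Q_i)$ does not depend on $i$ and does not contain $e$.

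Let $\mathcal K$ be the family of compact open subgroups $\pi_i^{-1}(H)$ of $G$, where $i\geq0$ and $H\le M_i$ is admissible. Replacing $H$ by its lift does not change this preimage. By ($*$), for each $K\in\mathcal K$ there are infinitely many $i$ with $K=\pi_i^{-1}(H_i)$. For such $i$ we have
$$G_{i+1}=G_i*_KD_i,\qquad D_i=\pi_{i+1}^{-1}(W_i),\qquad K\trianglelefteq D_i,\qquad D_i/K\cong N.\tag{5}$$
The restriction of $\lambda$ to the open subgroup $G_{i+1}$ is a multiple of its regular representation. Hence Lemma 2.5 applies to (5) with norms computed on $L^2(G)$.

**Claim 3.1a.** *Every $K\in\mathcal K$ is $Q$-confined, and every point of a $G$-boundary $X$ is fixed by an element of $Q$.*

*Proof.* Given $g\in G$, choose $i$ so large that $g\in G_i$ and $K=\pi_i^{-1}(H)$ with $H$ admissible. The group $\pi_i(g)H\pi_i(g)^{-1}$ meets $Q_i$. Its preimage $gKg^{-1}$ therefore meets $Q$.

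Let $x\in X$, and let $\nu$ be a $K$-invariant probability measure on $X$. Since $X$ is a boundary, there is a net $(g_\alpha)$ such that $g_\alpha\nu$ converges to the point mass at $x$. Choose $q_\alpha\in g_\alpha Kg_\alpha^{-1}\cap Q$. After passing to a subnet, $q_\alpha\to q\in Q$. Each $q_\alpha$ fixes $g_\alpha\nu$, so $qx=x$. $\square$

**Claim 3.1b.** *The projections $p_K$, $K\in\mathcal K$, generate $\mathfrak A$ as a closed ideal.*

*Proof.* Otherwise some unitary representation of $G$ has no nonzero $K$-fixed vector for any $K\in\mathcal K$. For large $i\geq1$, its space of $Z_i$-fixed vectors is nonzero, and $G_i$ acts on this space through $M_i$. The group $M_i$ is noncompact and has enough good subgroups. By 1.3, an admissible subgroup of $M_i$ fixes a nonzero vector in this space. This is a contradiction. $\square$

**Claim 3.1c.** *For $K\in\mathcal K$, the corner $p_K\mathfrak Ap_K$ is simple.*

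*Proof.* Write $p=p_K$, and let $b\ge0$ be a nonzero element of the corner. As $\phi_K$ is faithful, we may assume that $\phi_K(b)=1$. Choose
$$b_0=\gamma p+\sum_{l=1}^m\gamma_l\,p\lambda(g_l)p,\qquad g_l\notin K,\qquad\|b-b_0\|<\tfrac14.\tag{6}$$
Applying $\phi_K$ shows that $|\gamma-1|<\frac14$.

Choose $i$ such that (5) holds and all the $g_l$ lie in $G_i$. Take $t_1,\dots,t_r\in D_i$ distinct modulo $K$. They normalize $K$, so the elements $u_j=\lambda(t_j)p$ are unitaries of the corner. Lemma 2.5(a) gives
$$\Big\|\frac1r\sum_{j=1}^ru_jbu_j^*-p\Big\|<\frac12+\frac2{\sqrt r}\sum_l|\gamma_l|.$$
For large $r$ this is less than $1$. So the ideal generated by $b$ contains an invertible element of the corner. $\square$

**Claim 3.1d.** *The algebra $\mathfrak A$ is simple.*

*Proof.* Let $I$ be a nonzero closed ideal. By Claim 3.1b, $Ip_K\ne0$ for some $K\in\mathcal K$. Then $I$ meets $p_K\mathfrak Ap_K$ nontrivially, so $p_K\in I$ by Claim 3.1c.

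For any $L\in\mathcal K$, the element $p_Lp_Kp_L$ of $I$ is nonzero by 1.2. Hence $p_L\in I$, again by Claim 3.1c. Now Claim 3.1b gives $I=\mathfrak A$. $\square$

**Claim 3.1e.** *Under the hypothesis of (3) in the theorem, $\mathfrak A$ is purely infinite.*

*Proof.* For $k\ge0$, put
$$L_k=\pi_0^{-1}(\mathsf K\times s^kUs^{-k}),\qquad p_k=p_{L_k}.$$
The groups $L_k$ increase, and $[L_k:L_0]=d^k$, where $d=[sUs^{-1}:U]\ge2$. Also $L_0\in\mathcal K$.

Choose a preimage of $s$ in $G_0$, and denote it by $s$ as well. Then $w=\lambda(s)p_0$ is a proper isometry in $p_0\mathfrak Ap_0$, and
$$w^k=p_k\lambda(s^k),\qquad w^k(w^*)^k=p_k,\qquad\phi_{L_0}(p_k)=d^{-k}.$$

Let $b\geq0$ belong to this corner, with $\phi_{L_0}(b)=1$. Choose $b_0$ as in (6), for $K=L_0$. Choose $i$ such that (5) holds and all the $g_l$ lie in $G_i$. For $t\in D_i\setminus K$, the element $x=\lambda(t)w^k$ is an isometry in the corner, and
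$$x^*\,p_0\lambda(g_l)p_0\,x=\lambda(s^{-k})\,p_k\lambda(t^{-1}g_lt)p_k\,\lambda(s^k).$$
By Lemma 2.5(b),
$$\|x^*bx-p_0\|<\frac12+2d^{-k/2}\sum_l|\gamma_l|.$$
For large $k$, then, $x^*bx$ is invertible in the corner. Hence $y^*by=p_0$ for some $y$ in the corner.

The corner contains a proper isometry, so it is not $\mathbb C$. It is therefore simple and purely infinite. Since it is a full corner of $\mathfrak A$, the same holds for $\mathfrak A$. $\square$

Claims 3.1d, 3.1a and 3.1e are the three assertions of the theorem. $\blacksquare$

We finish with two choices of $\Lambda$.

**Examples 3.2.** *In both cases below, the group $G$ of Theorem 3.1 is C\*-simple, and no point of $\partial_FG$ has a trivial stabilizer.*

*(i) Let $\Lambda=\mathbb Q_2\rtimes\mathbb Z$, where the generator acts by division by $2$. Then $C^*_r(G)$ is purely infinite.*

*(ii) Let $\Lambda$ be trivial. Then $G$ is topologically simple and unimodular, and $C(\partial_FG)\rtimes_rG$ is not simple.*

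*Proof.* For (i), take $U=\mathbb Z_2$ and let $s$ be the generator. The rest of the proof concerns (ii).

We first show that $G$ is generated by the members of $\mathcal K$. The group $M_0=\mathsf K$ is generated by its subgroups of order $2$, which are admissible. If $M_i$ is generated by admissible subgroups, then $V_i$ is generated by their lifts. Moreover, $W_i$ is the union of the admissible subgroups $E_i\rtimes N_0$, for $N_0\le N$ finite. The assertion follows by induction. Being generated by compact subgroups, $G$ is unimodular.

For topological simplicity we use a form of Tits's commutator argument [17]. Let $R\ne\{e\}$ be a closed normal subgroup. It is not compact, since otherwise $\lambda_R$ would be a nontrivial central projection in the multiplier algebra of $\mathfrak A$.

Fix $K\in\mathcal K$ and an element of $R\setminus K$. Take any $i$ satisfying (5) such that this element lies in $G_i$, and use the notation of §2 for $M'=M_{i+1}$. Then $\overline R=\pi_{i+1}(R\cap G_{i+1})$ is a closed normal subgroup of $M'$ containing some $x\in V\setminus E$. For $n\in N^\times$,
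$$(xn)F^{(r)}_e(xn)^{-1}=F^{(r)}_{\rho(x)o,\,n}\le F^{(r+1)}_e.$$
The same inclusion holds with $x^{-1}n^{-1}$ in place of $xn$. So the element $y=xnx^{-1}n^{-1}$ of $\overline R$ satisfies $y^kfy^{-k}\to e$ for every $f\in F_e$. Consequently
$$f=\lim_k\,(fy^kf^{-1})\,y^{-k}\in\overline R.$$
Thus $\overline R$ contains $F_e$ and its conjugates, and hence contains $E$. This says that $K\subseteq RZ_{i+1}$. Since $i$ can be arbitrarily large and $R$ is closed, $K\le R$. Therefore $R=G$.

Now let $X=\partial_FG$ and $x\in X$. We check that the stabilizer $G_x$ is amenable. Recall that a closed subgroup is *relatively amenable* in $G$ if it fixes a probability measure on every compact $G$-space. The group $G_x$ has this property [4, Proposition 2.1]. If $R$ has it and $O\leq G$ is open, then $R\cap O$ is relatively amenable in $O$ [5, Lemma 11]. It therefore suffices to show, by induction on $i$, that relatively amenable closed subgroups of $G_i$ are amenable.

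The group $G_0$ is compact. Let $R\le G_{i+1}$ be relatively amenable, and let $T$ be the Bass–Serre tree of the splitting (5), with $K=\pi_i^{-1}(H_i)$. Then $R$ fixes a probability measure on the compactification $T\cup\partial T$ of [2, §5.2].

If this measure has atoms, its heaviest atoms form a finite $R$-invariant set. If it has none, it is carried by $\partial T$. The median of three independent random ends then defines an $R$-invariant probability measure on the vertices, and we take the heaviest atoms of that measure. In either case, a closed subgroup of finite index in $R$ fixes an end or a vertex.

Edge stabilizers are compact. So the stabilizer of an end is an extension of an increasing union of compact groups by a subgroup of $\mathbb Z$, and is amenable. A vertex stabilizer is conjugate either to the amenable group $D_i$ or to $G_i$, where the inductive hypothesis applies. Hence $R$ is amenable, and so is $G_x$.

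It follows that the covariant representation of $(C(X),G)$ on $L^2(G/G_x)$, induced from evaluation at $x$ and the trivial representation of $G_x$, factors through $C(X)\rtimes_rG$. We exhibit a nonzero element of its kernel.

For $q\in\mathsf K\setminus\{e\}$, let $X_q$ be the set of points fixed by some element of $\pi_0^{-1}(q)\subseteq G_0$. These three sets are closed. They are $G_0$-invariant because $\mathsf K$ is abelian, and they cover $X$ by Claim 3.1a. Hence one of them, say $X_q$, has nonempty interior.

Choose a nonzero $G_0$-invariant function $f\in C(X)$ vanishing outside $X_q$. Choose a character $\chi$ of $G_0$ that factors through $\pi_0$ and equals $-1$ on $\pi_0^{-1}(q)$. Let $a\in C_c(G,C(X))$ be given by $a(k)=\chi(k)f$ for $k\in G_0$, and by $0$ elsewhere. This is a nonzero element of the reduced crossed product.

Identify $G/G_x$ with the orbit of $x$, and choose the quasi-invariant measure on it to be $G_0$-invariant. Then
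$$(a\xi)(z)=f(z)\int_{G_0}\chi(k)\,\xi(k^{-1}z)\,dk .$$
If $f(z)\ne0$, some $k_0\in G_0$ fixes $z$ and has $\chi(k_0)=-1$. The substitution $k\mapsto k_0k$ changes the sign of the integral, so the integral vanishes. Thus $a$ acts as zero, and $C(X)\rtimes_rG$ is not simple. $\blacksquare$
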